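\documentclass[10pt, a4paper, reqno, english]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bD}{\mathbf D}
\newcommand{\bd}{\mathbf d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bvp}{\boldsymbol{\varpi}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{2}

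\title[Short proofs for subvarieties of toric varieties]{Short proofs of the Pieropan--Schindler asymptotics on subvarieties of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the asymptotic formulas of Pieropan and Schindler for rational points and Campana points on subvarieties of toric varieties, and remove the power of $\log\log B$ from their error terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give short proofs of the three theorems of Pieropan and Schindler \cite{PS25} on points of bounded height on subvarieties of split toric varieties. The strategy of counting first in boxes and then passing to a height condition by a hyperbola method comes from Blomer and Br\"udern \cite{BB}. Schindler \cite{Sch} applied it in biprojective space, and Mignot \cite{Mig} in certain toric varieties.

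The proofs in \cite{PS25} rest on the general hyperbola theorem of \cite{PS24}, which needs estimates for weighted geometric sums, for lattice points in slices of polytopes, and for the boundaries and projections of such slices. For Campana points they also import the circle method theorems of \cite{BY, BBKOPW}, and then sum singular series and error terms over the parameters of $m$-full numbers. The hyperbola theorem has since been applied by Bongiorno \cite{Bon}, and extended to logarithmic growth by Mitankin, Sch\"afer, Schindler and Wilsch \cite{MSSW}. Zhao \cite{Zhao} has counted Campana points on multihomogeneous diagonal hypersurfaces.

We keep the outline of \cite{PS25}: lift to the universal torsor, group the variables by degree, apply M\"obius inversion, and count in boxes. Three steps become simpler.

\begin{itemize}[leftmargin=*]
\item The hyperbola theorem gets a proof of about one page (Lemmas \ref{lem:laplace} and \ref{lem:hyperbola}). As in \cite{MSSW}, we compare the sum with an exponential integral over a polytope. Instead of one global mesh, we choose a separate mesh in each unit cube. The error is then bounded by integrals of the same form as the main term, so a single evaluation serves for both.
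\item For Campana points we prove an asymptotic formula whose error does not depend on the parameters of the $m$-full numbers, and an upper bound that decays in these parameters. A geometric mean of the two can be summed at once. The upper bound uses H\"older's inequality and the moments of \cite{BY, BBKOPW}. Our exponents and our parametrisation of $m$-full numbers appear in the same form in \cite{Zhao}, where an upper bound is also used to control a leading constant. What disappears is the analysis of sums weighted by greatest common divisors that both \cite[\S6]{PS25} and \cite{Zhao} require.
\item One convexity statement (Lemma \ref{lem:grouping}) replaces the arguments with adjacent cones and with dual linear programs.
\end{itemize}

No result of \cite{PS24, PS25} and no counting theorem of \cite{BY, BBKOPW} is used. Apart from standard facts, we quote two results on which the original proofs also depend: the mean value estimate of Hua and Wooley for Theorem \ref{thm:Campana}, and the count of zeros of bihomogeneous forms in boxes from \cite{Sch} for Theorem \ref{thm:bihomog}. We do not simplify these two inputs.

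\subsection{Results}
Let $X$ be a smooth complete split toric variety over $\QQ$, and let $T$ be its open torus. Write the invariant prime divisors as $D_{i,j}$, with $1\le i\le s$ and $1\le j\le n_i$, so that $D_{i,j}$ has class $\bD_i\in\pic(X)$ and $\bD_1,\dots,\bD_s$ are distinct. The Cox coordinates then fall into blocks $\bx_i=(x_{i,1},\dots,x_{i,n_i})$. The height $H_L$ of an ample $\QQ$-divisor $L$ is recalled in Section \ref{sec:toric}. For subvarieties $V\subseteq X$ we prove formulas of the shape
\begin{equation}\label{eq:main}
cB(\log B)^{b-1}+O\big(B(\log B)^{b-2}\big)\qquad (B\ge3),\qquad b=\rk\pic(V),
\end{equation}
where $c$ is the constant \eqref{eq:constant}. The linear case comes first.

\begin{theorem}\label{thm:linear}
Let $V\subseteq X$ be a complete intersection cut out by $t_i$ linear forms in $\bx_i$ for each $i$, where $t_i\le\max\{0,n_i-2\}$. Suppose that $V$ meets $T$ and that $L=-K_X-\sum_it_i\bD_i$ is ample. Then the number of rational points of $V\cap T$ with $H_L\le B$ is given by \eqref{eq:main}, and $c>0$.
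\end{theorem}

For bihomogeneous forms $g_1,\dots,g_t$ in $(\bx_1,\bx_2)$ and $i\in\{1,2\}$, let $V_i^*\subseteq\A^{n_1+n_2}$ be the locus where $(\partial g_l/\partial x_{i,j})_{l,j}$ has rank less than $t$.

\begin{theorem}\label{thm:bihomog}
Let $V\subseteq X$ be a smooth complete intersection cut out by forms $g_1,\dots,g_t$ of bidegree $(e_1,e_2)$ in $(\bx_1,\bx_2)$. Suppose that $e_i\ge2$ and $n_i-te_i\ge2$ for $i\in\{1,2\}$, that
\begin{equation}\label{eq:birch}
n_1+n_2>\max\{\dim V_1^*,\dim V_2^*\}+3\cdot2^{e_1+e_2}e_1e_2t^3,
\end{equation}
and that $L=-K_X-t(e_1\bD_1+e_2\bD_2)$ is ample. Then, for a suitable open set $W\subseteq X$, the number of rational points of $V\cap W\cap T$ with $H_L\le B$ is given by \eqref{eq:main}. If $V$ has points over every completion of $\QQ$, then $c>0$.
\end{theorem}

The third theorem is about Campana points \cite{PSTVA}. Let $\mathscr X$ be the toric model of $X$ over $\ZZ$, and $\mathscr D_{i,j}$ the closure of $D_{i,j}$. Put
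\[
s_0(k)=\min\big\{2^{k-1},\tfrac12k(k-1)+\lfloor\sqrt{2k+2}\rfloor\big\},\qquad
h(e,m)=\begin{cases}m(m+1)&\text{if }e=1,\\ 2s_0(em)&\text{if }e\ge2.\end{cases}
\]

\begin{theorem}\label{thm:Campana}
Let $V\subseteq X$ be cut out by the forms $g_i=\sum_{j=1}^{n_i}c_{i,j}x_{i,j}^{e_i}$, $1\le i\le t$, with $c_{i,j}\in\ZZ_{\ne0}$, and let $\mathscr V\subseteq\mathscr X$ be its closure. Given integers $m_{i,j}\ge2$, put $\mathscr D_{\mathbf m}=\sum_{i,j}(1-1/m_{i,j})\mathscr D_{i,j}$. Suppose that
\begin{equation}\label{eq:campana hyp}
\sum_{j=1}^{n_i}\frac1{h(e_i,m_{i,j})}>1\qquad(1\le i\le t),
\end{equation}
and that $L=-K_X-\mathscr D_{\mathbf m}|_X-\sum_{i\le t}e_i\bD_i$ is ample. Then the number of Campana $\ZZ$-points of $(\mathscr V,\mathscr D_{\mathbf m}|_{\mathscr V})$ in $T$ with $H_L\le B$ is given by \eqref{eq:main}.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.1--1.3]{PS25}, where the error terms carry an additional factor $(\log\log B)^s$. We refer to the arXiv version.
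\begin{enumerate}[label=(\roman*), leftmargin=*]
\item The meaning of $n_i$ and the shape of the equations are those used in the proofs in \cite[\S\S2--6]{PS25}.
\item For $e_i=1$, condition \eqref{eq:campana hyp} is weaker than the condition $\sum_{j<n_i}1/h(1,m_{i,j})\ge1$ imposed there.
\item In \cite[Theorem 1.2]{PS25} the maximum in \eqref{eq:birch} is printed as a sum. That hypothesis cannot hold when $e_1,e_2\ge1$, since $V_1^*\supseteq\{\bx_2=0\}$ and $V_2^*\supseteq\{\bx_1=0\}$. When $e_1e_2=0$ it allows only linear forms, which Theorem \ref{thm:linear} covers. We have therefore stated the evidently intended version, with the hypotheses of \cite{Sch}.
\end{enumerate}
\end{remark}

Section \ref{sec:toric} contains the geometry. Section \ref{sec:subvarieties} proves the hyperbola theorem and reduces the three theorems to estimates in boxes, which Sections \ref{sec:linear}, \ref{sec:bihomog} and \ref{sec:Campana} supply. Throughout, $\NN=\ZZ_{>0}$ and $|\cdot|$ is the maximum norm.

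\section{Toric setting}\label{sec:toric}

Let $r=\rk\pic(X)$, and let $\cI$ be the set of all pairs $(i,j)$. The letter $\sigma$ runs over the maximal cones of the fan. Let $\cI_\sigma\subseteq\cI$ index the rays not in $\sigma$, and let $I_\sigma$ be its image in $\{1,\dots,s\}$. For $D=\sum a_{i,j}D_{i,j}$ write $\mathbf z^D=\prod z_{i,j}^{a_{i,j}}$, with $0^0=1$. Fix an ample $\QQ$-divisor $L$. We use the following standard facts.

\begin{enumerate}[label=(T\arabic*), leftmargin=*]
\item\label{T1} There is a unique $\QQ$-divisor $L(\sigma)=\sum_{(i,j)\in\cI_\sigma}\alpha_{i,j,\sigma}D_{i,j}$ of class $[L]$, and all these coefficients are positive. The effective invariant $\RR$-divisors of class $[L]$ form the convex hull of the $L(\sigma)$ \cite[\S6.1]{CLS}.
\item\label{T2} Let $\mathscr Y\subseteq\A^{\cI}_\ZZ$ be the open set where some monomial $\prod_{(i,j)\in\cI_\sigma}x_{i,j}$ does not vanish. There is a torsor $\pi:\mathscr Y\to\mathscr X$ under the split torus $G$ with character group $\pic(X)$, which acts on $\bx_i$ through the character $\bD_i$. The pullback of $\mathscr D_{i,j}$ is $\{x_{i,j}=0\}$, and every point of $X(\QQ)$ has $2^r$ preimages in $\mathscr Y(\ZZ)$ \cite[\S\S8, 11]{Sal}.
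\end{enumerate}

\subsection{Heights}
The height is $H_L(\pi(\bx))=\prod_v\max_\sigma|\bx^{L(\sigma)}|_v$. For $\bx\in\mathscr Y(\ZZ)$ every finite place contributes $1$. Put $\alpha_{i,\sigma}=\sum_j\alpha_{i,j,\sigma}$ and $\bal_\sigma=(\alpha_{i,\sigma})_i\in\RR^s_{\ge0}$, so that $\bal_\sigma$ has support $I_\sigma$. Let
\begin{equation}\label{eq:P}
\cP=\{\bu\in\RR^s_{\ge0}:\langle\bal_\sigma,\bu\rangle\le1\text{ for all }\sigma\}.
\end{equation}

\begin{lemma}\label{lem:grouping}\
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item\label{it:max} For $\mathbf z\in\RR_{\ge0}^{\cI}$ we have $\max_\sigma\mathbf z^{L(\sigma)}=\max_\sigma\prod_i(\max_jz_{i,j})^{\alpha_{i,\sigma}}$.
\item\label{it:face} Suppose that $[L]=\sum_i\varpi_i\bD_i$ with $\bvp\in\RR^s_{>0}$. Then $\cP$ is bounded, and the maximum of $\langle\bvp,\cdot\rangle$ on $\cP$ is $1$. It is attained on a face of dimension $r-1$ that meets $\RR^s_{>0}$.
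\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{it:max} the inequality $\le$ is clear. For the converse, choose $j_i$ with $z_{i,j_i}=\max_jz_{i,j}$. By \ref{T1}, the divisor $D=\sum_i\alpha_{i,\sigma}D_{i,j_i}$ is a convex combination of the $L(\sigma')$. Hence $\mathbf z^D\le\max_{\sigma'}\mathbf z^{L(\sigma')}$.

For \ref{it:face}, let $K$ be the kernel of the surjection $\RR^s\to\pic(X)_\RR$ given by the $\bD_i$. By \ref{T1}, the convex hull of the $\bal_\sigma$ is $(\bvp+K)\cap\RR^s_{\ge0}$, which is a neighbourhood of $\bvp$ in $\bvp+K$. For $\bu\in\cP$ the function $\langle\cdot,\bu\rangle$ is at most $1$ on this set. Thus $\langle\bvp,\bu\rangle\le1$, and equality forces $\bu\in K^\perp$. So $\cP$ is bounded, and
\[
\{\bu\in\cP:\langle\bvp,\bu\rangle=1\}=\{\bu\in K^\perp\cap\RR^s_{\ge0}:\langle\bvp,\bu\rangle=1\}.
\]
This set contains the point with positive coordinates $u_i=(\bD_i\cdot L^{\dim X-1})/(L^{\dim X})$. Its dimension is therefore $\dim K^\perp-1=r-1$.
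\end{proof}

\subsection{M\"obius function}
For $J\subseteq\{1,\dots,s\}$, put $\chi(J)=1$ if $J$ is disjoint from some $I_\sigma$, and $\chi(J)=0$ otherwise. Let $\bx$ be a point of $\A^{\cI}$ over a field. Lemma \ref{lem:grouping}\ref{it:max}, applied to the indicator vector of its nonzero coordinates, shows that
\begin{equation}\label{eq:Y}
\bx\in\mathscr Y\iff\chi(\{i:\bx_i=0\})=1.
\end{equation}
Put $\nu_i=\min\{n_i,2\}$. Every ray lies in a maximal cone, so $\chi(\{i\})=1$ if $n_i=1$. Hence
\begin{equation}\label{eq:two}
\chi(J)=0\implies\sum_{i\in J}\nu_i\ge2.
\end{equation}
Let $\mu_0(J)=\sum_{J'\subseteq J}(-1)^{\sharp(J\smallsetminus J')}\chi(J')$. For $\bd\in\NN^s$, put $\mu(\bd)=\prod_p\mu_0(\{i:p\mid d_i\})$ if all $d_i$ are squarefree, and $\mu(\bd)=0$ otherwise. This is the function of \cite[\S2.4]{PS25}. For $\bx\in(\ZZ_{\ne0})^{\cI}$, inclusion--exclusion and \eqref{eq:Y} modulo each prime give
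\begin{equation}\label{eq:mobius}
\sum_{\bd:\ d_i\mid\bx_i\ \forall i}\mu(\bd)=\prod_p\chi(\{i:p\mid\bx_i\})=\mathbf 1_{\mathscr Y(\ZZ)}(\bx).
\end{equation}
If $J\ne\emptyset$ and $\chi(J)=1$, then $\mu_0(J)=0$. So \eqref{eq:two} yields
\begin{equation}\label{eq:convergence}
\sum_{\bd}|\mu(\bd)|\rho(\bd)=\prod_p\big(1+O(p^{-4/3})\big)<\infty,\qquad\text{where }\rho(\bd)=\prod_id_i^{-2\nu_i/3}.
\end{equation}
Moreover, if $\varpi_i\ge\nu_i$ for all $i$, then
\begin{equation}\label{eq:positive}
\sum_\bd\mu(\bd)\prod_id_i^{-\varpi_i}=\prod_p\sum_J\chi(J)\prod_{i\in J}p^{-\varpi_i}\prod_{i\notin J}(1-p^{-\varpi_i})>0,
\end{equation}
because the product converges absolutely and has positive factors.

\subsection{Picard groups}
The following standard argument serves only to show that $b=r$.

\begin{lemma}\label{lem:pic}
Let $V\subseteq X$ and $Z\subseteq\A^{\cI}_\QQ$ be defined by $t$ nonconstant forms, each homogeneous in every block. Suppose that $Z$ has codimension $t$, that its singular locus has codimension at least $4$ in $Z$, and that $Z\cap\{\bx_i=0\ \forall i\in J\}$ has codimension at least $2$ in $Z$ whenever $\sum_{i\in J}\nu_i\ge2$. Then $\pic(V)\cong\pic(X)$.
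\end{lemma}

\begin{proof}
The cone $Z$ is connected, and normal by Serre's criterion. A local complete intersection ring that is regular in codimension $\le3$ is factorial \cite[XI, Corollaire 3.14]{SGA2}, and a normal cone has the same class group as its local ring at the vertex \cite[Corollary 10.3]{Fos}. So the graded ring $\QQ[Z]$ is factorial, and its units are constant. By \eqref{eq:Y} and \eqref{eq:two}, the complement of $Z^\circ=\pi^{-1}(V)$ in $Z$ has codimension at least $2$. Thus $Z^\circ$ has trivial Picard group and only constant units. By descent, $\pic(V)$ is the group of $G$-linearised line bundles on $Z^\circ$, and this is now the character group $\pic(X)$ of $G$.
\end{proof}

\section{Counting on subvarieties}\label{sec:subvarieties}

\subsection{The hyperbola method}
In this subsection the $\bal_\sigma$ may be any finite family in $\RR^s_{\ge0}$ for which the set $\cP$ in \eqref{eq:P} is bounded. Then $\cP$ is a polytope of dimension $s$. Given $\bvp\in\RR^s_{>0}$, let $a$ be the maximum of $\langle\bvp,\cdot\rangle$ on $\cP$, attained on the face $F$, and let $k=\dim F$. Let $v(z)$ be the volume of the slice $\cP_z=\cP\cap\{\langle\bvp,\bu\rangle=a-z\}$ for the measure $\prod_{i<s}\varpi_i\,\mathrm du_i$. Let $\lambda_{\bvp}$ be the measure $\exp\langle\bvp,\bu\rangle\prod_{i\le s}\varpi_i\,\mathrm du_i$ on $\RR^s$.

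\begin{lemma}\label{lem:laplace}
The limit $c_\cP=\lim_{z\to0^+}z^{k+1-s}v(z)$ exists and is positive. For $\tau\ge1$,
\[
\lambda_{\bvp}(\tau\cP)=\exp(a\tau)\big((s-1-k)!\,c_\cP\,\tau^k+O(\tau^{k-1})\big).
\]
\end{lemma}

\begin{proof}
Choose $z_0>0$ such that $\langle\bvp,\cdot\rangle<a-z_0$ at all vertices of $\cP$ outside $F$. The part of $\cP$ between $F$ and $\cP_{z_0}$ is their convex hull, so
\[
\cP_{\theta z_0}=(1-\theta)F+\theta\cP_{z_0}\qquad(0\le\theta\le1).
\]
The volume of such a Minkowski combination is a polynomial in $\theta$ \cite[\S5.1]{Schn}. It has exact order $\theta^{s-1-k}$ as $\theta\to0$, because $\cP_{z_0}$ lies between two balls of dimension $s-1$. As $v$ is bounded, $v(z)=c_\cP z^{s-1-k}+O(z^{s-k})$ for all $z>0$, with $c_\cP>0$. Insert this in
\[
\lambda_{\bvp}(\tau\cP)=\tau^s\exp(a\tau)\int_0^\infty\exp(-\tau z)\,v(z)\,\mathrm dz.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hyperbola}
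Suppose that $F$ lies in no coordinate hyperplane. Let $f:\NN^s\to\RR_{\ge0}$ satisfy, for some $C\in\RR$ and $\delta>0$ and all real $B_1,\dots,B_s\ge1$,
\begin{equation}\label{eq:boxes}
\sum_{y_i\le B_i\ \forall i}f(\by)=\Big(C+O\big((\min_iB_i)^{-\delta}\big)\Big)\prod_iB_i^{\varpi_i}.
\end{equation}
Then, for $B\ge3$,
\[
\sum_{\prod_iy_i^{\alpha_{i,\sigma}}\le B\ \forall\sigma}f(\by)=(s-1-k)!\,c_\cP\,CB^a(\log B)^k+O\big(B^a(\log B)^{k-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the measure with mass $f(\by)$ at $(\log y_i)_i$, and let $\tau=\log B$. The sum to be evaluated is $\phi(\tau\cP)$. Put $\xi=\phi-C\lambda_{\bvp}$, and fix $0<\eta<\min\{\delta/(s+1),\varpi_1,\dots,\varpi_s\}$. Note that \eqref{eq:boxes} remains true with the conditions $y_i<B_i$. This is trivial if some $B_i=1$, and follows by taking limits otherwise.

Consider a unit cube $R=\mathbf l+[0,1)^s$ with $\mathbf l\in\ZZ^s_{\ge0}$. Put $E=\exp\langle\bvp,\mathbf l\rangle$ and $\ell=\min_il_i$. Cut $R$ into $M^s$ half-open cubical cells of side $1/M$, where $M=\lceil\exp(\eta\ell)\rceil$. For each cell $\mathfrak c$, inclusion--exclusion over its $2^s$ corners and \eqref{eq:boxes} give
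\[
\xi(\mathfrak c)\ll E\exp(-\delta\ell).
\]
Call a cell \emph{mixed} if it meets both $\tau\cP$ and its complement. Since $f\ge0$, a mixed cell satisfies
\[
|\xi(\mathfrak c\cap\tau\cP)|\le\phi(\mathfrak c)+|C|\lambda_{\bvp}(\mathfrak c)\ll E\big(M^{-s}+\exp(-\delta\ell)\big).
\]
The cells lie on at most $sM^{s-1}$ diagonals in the direction $(1,\dots,1)$. If a cell meets $\tau\cP$, then all earlier cells on its diagonal are contained in $\tau\cP$, because $\bal_\sigma\ge0$. So each diagonal has at most one mixed cell. Summing over the cells, we get
\[
\xi(R\cap\tau\cP)\ll E\big(M^s\exp(-\delta\ell)+M^{-1}\big)\ll E\exp(-\eta\ell)\ll\sum_{i=1}^s\lambda_{\bvp^{(i)}}(R),
\]
where $\bvp^{(i)}$ is $\bvp$ with its $i$th entry lowered by $\eta$.

The unit cubes that meet $\tau\cP$ lie in $(\tau+A)\cP$, where $A=\max_\sigma\sum_i\alpha_{i,\sigma}$. Hence
\[
\phi(\tau\cP)=C\lambda_{\bvp}(\tau\cP)+O\Big(\sum_{i=1}^s\lambda_{\bvp^{(i)}}\big((\tau+A)\cP\big)\Big).
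\]
Now apply Lemma \ref{lem:laplace} to every term. The maximum of $\langle\bvp^{(i)},\cdot\rangle$ on $\cP$ is either less than $a$, or equal to $a$ and attained exactly on $F\cap\{u_i=0\}$, which has dimension at most $k-1$. In both cases the $i$th error term is $O(B^a\tau^{k-1})$.
\end{proof}

\subsection{Reduction to boxes}
We return to the toric variety $X$. Given a set $\cS\subseteq(\ZZ_{\ne0})^{\cI}$, let
\begin{align*}
N_\cS(B)&=2^{-r}\,\sharp\{\bx\in\cS\cap\mathscr Y(\ZZ):H_L(\pi(\bx))\le B\},\\
F_\bd(B_1,\dots,B_s)&=\sharp\{\bx\in\cS:d_i\mid\bx_i\text{ and }|\bx_i|\le B_i\text{ for all }i\}.
\end{align*}

\begin{lemma}\label{lem:counting}
Let $[L]=\sum_i\varpi_i\bD_i$ be ample, with all $\varpi_i>0$. Suppose that there is $\delta>0$ such that, uniformly for squarefree $d_i$ and real $B_i\ge1$,
\begin{equation}\label{eq:hypothesis}
F_\bd(B_1,\dots,B_s)=\Big(C_\bd+O\big(\rho(\bd)(\min_iB_i)^{-\delta}\big)\Big)\prod_iB_i^{\varpi_i},\qquad C_\bd\ll\rho(\bd).
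\end{equation}
Then $N_\cS(B)=cB(\log B)^{r-1}+O(B(\log B)^{r-2})$ for $B\geq3$, where
\begin{equation}\label{eq:constant}
c=(s-r)!\,c_\cP\,2^{-r}\sum_\bd\mu(\bd)C_\bd.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(\by)$ count the $\bx\in\cS\cap\mathscr Y(\ZZ)$ with $|\bx_i|=y_i$ for all $i$. By \eqref{eq:mobius}, its sum over a box is $\sum_\bd\mu(\bd)F_\bd(B_1,\dots,B_s)$. By \eqref{eq:convergence}, it satisfies \eqref{eq:boxes} with $C=\sum_\bd\mu(\bd)C_\bd$. Lemma \ref{lem:grouping}\ref{it:max} gives $H_L(\pi(\bx))=\max_\sigma\prod_i|\bx_i|^{\alpha_{i,\sigma}}$. By Lemma \ref{lem:grouping}\ref{it:face}, we may apply Lemma \ref{lem:hyperbola} with $a=1$ and $k=r-1$.
\end{proof}

Formula \eqref{eq:constant} is the formula for the leading constant in \cite[Lemma 3.1]{PS25}, where $C_\bd$ is called $C_{M,\bd}$. If $\cS$ is defined by separate conditions on the blocks, then $F_\bd=\prod_iF_{i,d_i}(B_i)$, where $F_{i,d}$ is the corresponding count in the $i$th block. In that case \eqref{eq:hypothesis}, with $C_\bd=\prod_iC_{i,d_i}$, follows from the estimates
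\begin{equation}\label{eq:block}
F_{i,d}(B)=\big(C_{i,d}+O(d^{-2\nu_i/3}B^{-\delta})\big)B^{\varpi_i},\qquad C_{i,d}\ll d^{-2\nu_i/3}.
\end{equation}

\section{Linear complete intersections}\label{sec:linear}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $Z_i\subseteq\A^{n_i}$ be the subspace defined by the forms in $\bx_i$. Its dimension is $\varpi_i=n_i-t_i\ge\nu_i$. Since $-[K_X]=\sum_in_i\bD_i$, we have $[L]=\sum_i\varpi_i\bD_i$. By \ref{T2} we must evaluate $N_\cS(B)$, where $\cS$ is the set of integer points of $Z=\prod_iZ_i$ with nonzero coordinates.

As $V$ meets $T$, no coordinate vanishes identically on $Z_i$. Counting points of the lattice $Z_i\cap\ZZ^{n_i}$ in a dilated polytope therefore gives
\begin{equation}\label{eq:lattice}
F_{i,d}(B)=c_i(B/d)^{\varpi_i}+O\big((B/d)^{\varpi_i-1/3}\big),\qquad
c_i=\frac{\operatorname{vol}(Z_i(\RR)\cap[-1,1]^{n_i})}{\det(Z_i\cap\ZZ^{n_i})}>0.
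\end{equation}
This also holds for $B<d$, when the count is zero. Since $\varpi_i-1/3\ge2\nu_i/3$, we obtain \eqref{eq:block}. So Lemma \ref{lem:counting} applies with $C_\bd=\prod_ic_id_i^{-\varpi_i}$, and $c>0$ by \eqref{eq:positive}. Finally, $Z$ is smooth and $\dim Z_i\ge\nu_i$, so $b=r$ by Lemma \ref{lem:pic}.
\end{proof}

\section{Bihomogeneous complete intersections}\label{sec:bihomog}

\begin{proof}[Proof of Theorem \ref{thm:bihomog}]
Put $\varpi_i=n_i-te_i$ for $i\le2$ and $\varpi_i=n_i$ for $i\ge3$, so that $[L]=\sum_i\varpi_i\bD_i$. Let $Z\subseteq\A^\cI$ be the zero scheme of the $g_l$. It is smooth of codimension $t$ away from the preimage of $V_1^*$, and that preimage has codimension at least $t+4$ in $\A^\cI$ by \eqref{eq:birch}. For $i\le2$ the locus $\{\bx_i=0\}$ has codimension $n_i-t\ge2$ in $Z$, and the other blocks are unconstrained. Hence $b=r$ by Lemma \ref{lem:pic}.

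Under our hypotheses, \cite[Theorems 4.1--4.4]{Sch} provide an open set $U\subseteq\A^{n_1+n_2}$, determined by the $g_l$ and stable under scaling $\bx_1$ and $\bx_2$, with the following property. For fixed closed boxes $\mathscr B_i\subseteq[-1,1]^{n_i}$ and all $P_1,P_2\ge2$, the number of integer zeros of $g_1,\dots,g_t$ in $U\cap(P_1\mathscr B_1\times P_2\mathscr B_2)$ is
\begin{equation}\label{eq:schindler}
\big(\mathfrak S\,\mathfrak J(\mathscr B_1\times\mathscr B_2)+O(\min\{P_1,P_2\}^{-\delta})\big)P_1^{\varpi_1}P_2^{\varpi_2}
\end{equation}
for some $\delta>0$. Here $\mathfrak S$ and $\mathfrak J$ are the usual singular series and singular integral. The number $C=\mathfrak S\,\mathfrak J([-1,1]^{n_1+n_2})$ is positive if the system has a nonsingular zero over every completion of $\QQ$. We may assume that $\delta\le1/3$.

To discard the zeros with a vanishing coordinate, use in each coordinate the identity
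\[
\mathbf 1_{[-1,1]\smallsetminus\{0\}}=2\cdot\mathbf 1_{[-1,1]}-\mathbf 1_{[-1,0]}-\mathbf 1_{[0,1]}.
\]
The singular integral is linear in the indicator function of the box and ignores null sets. So the zeros in $U$ with nonzero coordinates and $|\bx_i|\le P_i$ are also counted by \eqref{eq:schindler}, with leading constant $C$. This estimate extends to all $P_i>0$. Indeed, the count is $O(P_1^{\varpi_1}P_2^{\varpi_2})$ for $P_1,P_2\ge1$ by monotonicity, and it is zero otherwise.

The preimage of $U$ in $\mathscr Y_\QQ$ is $G$-stable, so it equals $\pi^{-1}(W)$ for an open set $W\subseteq X$. Let $\cS$ be the set of integer points of $Z$ with nonzero coordinates and $(\bx_1,\bx_2)\in U$. Take $P_i=B_i/d_i$ for $i\le 2$, and use \eqref{eq:lattice} with $c_i=2^{n_i}$ for $i\ge3$. Since $\min\{P_1,P_2\}^{-\delta}\le(d_1d_2)^{1/3}(\min_iB_i)^{-\delta}$, we obtain \eqref{eq:hypothesis} with
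\[
C_\bd=2^{n_3+\dots+n_s}\,C\prod_id_i^{-\varpi_i}.
\]
(In \cite[\S5]{PS25} the power of $2$ has to be read as part of $C$.) Lemma \ref{lem:counting} gives \eqref{eq:main}. As $G$ is split and $V$ is smooth, a $\QQ_v$-point of $V$ lifts to a nonsingular zero of the system. The assertion on positivity thus follows from \eqref{eq:positive}.
\end{proof}

\section{Campana points on diagonal complete intersections}\label{sec:Campana}

We first treat one equation. Fix integers $e\ge1$, $m_1,\dots,m_n\ge2$ and $c_1,\dots,c_n\ne0$, on which implied constants may depend. Put $k_j=em_j$ and $h_j=h(e,m_j)$, and assume that $\kappa=\sum_j1/h_j>1$. We have
\begin{equation}\label{eq:h}
h_j\ge2s_0(k_j),\qquad h_j\ge k_j(m_j+1).
\end{equation}
For $e=1$ this follows from $\lfloor\sqrt{2m_j+2}\rfloor\le m_j$. For $e\ge2$ it follows, as in \cite{BBKOPW}, from $2s_0(k_j)\ge k_j(k_j-1)$ and $k_j\ge m_j+2$. Consequently $n\ge7$, $\sum_j1/k_j>3$, and
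\[
\theta_j:=\frac1{m_j}-\frac e{\kappa h_j}>\frac1{m_j+1},\qquad\Gamma:=\sum_j\theta_j=\sum_j\frac1{m_j}-e.
\]

Write $\psi(z)=\exp(2\pi\mathrm iz)$. We need four estimates. They hold for $k\ge2$, $P>0$, $\beta\in\RR$, coprime $a,q$ and every $\epsilon>0$:
\begin{align}
\int_0^1\Big|\sum_{1\le u\le P}\psi(\alpha u^k)\Big|^h\,\mathrm d\alpha&\ll P^{h-k+\epsilon}\qquad\text{if }h\ge2s_0(k),\label{eq:mean}\\
\sum_{1\le u\le P}\psi(\alpha u^k)&\ll P^{1+\epsilon}\Big(\frac1q+\frac1P+\frac q{P^k}\Big)^{2^{1-k}}\qquad\text{if }\Big|\alpha-\frac aq\Big|\le\frac1{q^2},\label{eq:weyl}\\
\frac1q\sum_{u=1}^q\psi(au^k/q)&\ll q^{-1/k},\qquad\int_0^1\psi(\beta z^k)\,\mathrm dz\ll(1+|\beta|)^{-1/k}.\label{eq:gauss}
\end{align}
The first combines Hua's lemma \cite[Lemma 2.5]{Vau} with Wooley's bound \cite[\S14]{Woo}; see \cite[\S5]{BBKOPW} or \cite[(2.5)]{Zhao} for this formulation. The next two are \cite[Lemma 2.4, Theorem 4.2]{Vau}, and the last follows by partial integration.

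For $\bw\in\NN^n$, put $\Theta=\prod_jw_j^{\theta_j}$ and
\[
M_\bw(B)=\sharp\Big\{\bu\in\NN^n:w_ju_j^{m_j}\le B\ \forall j,\quad\sum_jc_j(w_ju_j^{m_j})^e=0\Big\}.
\]

\begin{lemma}\label{lem:circle}
There are $\delta>0$ and numbers $A_\bw$ such that, uniformly in $\bw\in\NN^n$ and $B\ge1$,
\[
\mathrm{(i)}\quad M_\bw(B)\ll_\epsilon B^{\Gamma+\epsilon}\Theta^{-1},\qquad\qquad
\mathrm{(ii)}\quad M_\bw(B)=A_\bw B^\Gamma+O(B^{\Gamma-\delta}).
\]
\end{lemma}

\begin{proof}
Put $a_j=c_jw_j^e$ and $P_j=(B/w_j)^{1/m_j}$, so that $a_jP_j^{k_j}=c_jB^e$. Then
\[
M_\bw(B)=\int_0^1\prod_jf_j(\alpha)\,\mathrm d\alpha,\qquad f_j(\alpha)=\sum_{1\le u\le P_j}\psi(\alpha a_ju^{k_j}).
\]
By periodicity, the moments of $f_j$ are unchanged if $a_j$ is replaced by $1$. So \eqref{eq:mean} gives $\|f_j\|_{\kappa h_j}\ll B^\epsilon(B/w_j)^{\theta_j}$. As $\sum_j1/(\kappa h_j)=1$, H\"older's inequality proves (i).

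For (ii), define
\begin{gather*}
S_j(a,q)=\frac1q\sum_{u=1}^q\psi(aa_ju^{k_j}/q),\qquad I_j(\beta)=\int_0^1\psi(\beta c_jz^{k_j})\,\mathrm dz,\\
A_\bw=\Big(\sum_{q\ge1}\ \sum_{a\in(\ZZ/q\ZZ)^\times}\prod_jw_j^{-1/m_j}S_j(a,q)\Big)\int_\RR\prod_jI_j(\beta)\,\mathrm d\beta.
\end{gather*}
The fraction $aa_j/q$ has denominator at least $q/|a_j|$, so $w_j^{-1/m_j}S_j(a,q)\ll q^{-1/k_j}$ by \eqref{eq:gauss}. Since $\sum_j1/k_j>3$, the $q$th term of the series is $O(q^{-2})$ and the integrand is $O((1+|\beta|)^{-3})$, uniformly in $\bw$. In particular $A_\bw\ll1$, and we may assume that $B\ge3$.

Let $m=\max_jm_j$ and $Q=B^{1/(6m)}$. Let $\mathfrak M\subseteq\RR/\ZZ$ be the union of the disjoint arcs $\alpha=a/q+\beta B^{-e}$ with $q\le Q$, $\gcd(a,q)=1$ and $|\beta|\le Q$. On such an arc, split $u$ into classes modulo $q$ and compare each sum with an integral. The function $\psi(\beta c_j(u/P_j)^{k_j})$ has total variation $O(Q)$ on $[0,P_j]$, so
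\[
f_j(\alpha)=P_jS_j(a,q)I_j(\beta)+O(Q^2).
\]
Both $f_j(\alpha)$ and its approximation are bounded by $B^{1/m_j}$, and $\mathfrak M$ has measure $O(Q^3B^{-e})$. Replacing all $f_j$ by their approximations therefore changes the integral over $\mathfrak M$ by $O(Q^5B^{\Gamma-1/m})=O(B^\Gamma/Q)$. The result is $B^\Gamma$ times the truncation of $A_\bw$ to $q\le Q$ and $|\beta|\le Q$. Hence $\mathfrak M$ contributes $A_\bw B^\Gamma+O(B^\Gamma/Q)$.

On the complement $\mathfrak m$ of $\mathfrak M$ we claim that
\begin{equation}\label{eq:minor}
f_1(\alpha)\ll B^{1/m_1+\epsilon}Q^{-\gamma},\qquad\gamma=2^{-k_1}.
\end{equation}
If $|a_1|>Q^{1/2}$, the trivial bound $P_1\ll B^{1/m_1}Q^{-1/(2k_1)}$ suffices. Otherwise $P_1^{k_1}\ge B^eQ^{-1/2}$, and so $P_1\ge Q$. By Dirichlet's theorem there are coprime $a,q$ with $1\le q\le B^e/Q$ and $|a_1\alpha-a/q|\le Q/(qB^e)$. Then $\alpha$ is within $QB^{-e}$ of $a/(a_1q)$, so $\alpha\in\mathfrak m$ forces $q>Q^{1/2}$. Each of $1/q$, $1/P_1$ and $q/P_1^{k_1}$ is now at most $Q^{-1/2}$, and \eqref{eq:weyl} proves the claim.

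By \eqref{eq:minor} and \eqref{eq:mean},
\[
\int_{\mathfrak m}|f_1|^{\kappa h_1}\le\sup_{\mathfrak m}|f_1|^{(\kappa-1)h_1}\int_0^1|f_1|^{h_1}\ll B^{\kappa h_1\theta_1+\epsilon}Q^{-\gamma(\kappa-1)h_1}.
\]
H\"older's inequality, used as in (i), shows that $\mathfrak m$ contributes $O(B^{\Gamma+\epsilon}Q^{-\gamma(1-1/\kappa)})$. This proves (ii).
\end{proof}

Fix $\omega>0$ so small that $(1-2\omega)\theta_j>1/(m_j+1)$ for all $j$. Comparing (i) and (ii) at $B=\Theta^{1/\delta}$ gives $A_\bw\ll\Theta^{-1+\epsilon}$. For every $B\ge1$ we therefore have
\[
B^{-\Gamma}M_\bw(B)-A_\bw\ll\min\{B^{-\delta},B^\epsilon\Theta^{-1+\epsilon}\}\le B^{-\omega\delta}(B^\epsilon\Theta^{-1+\epsilon})^{1-\omega}.
\]
For small $\epsilon$ this yields
\begin{equation}\label{eq:summable}
M_\bw(B)=\big(A_\bw+O(\Theta^{-1+2\omega}B^{-\omega\delta/2})\big)B^\Gamma,\qquad A_\bw\ll\Theta^{-1+2\omega}.
\end{equation}

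\begin{proof}[Proof of Theorem \ref{thm:Campana}]
By \ref{T2}, a point $\pi(\bx)$ with $\bx\in\mathscr Y(\ZZ)$ meets $\mathscr D_{i,j}$ at $p$ with multiplicity $v_p(x_{i,j})$. The Campana condition says that this multiplicity is always $0$ or at least $m_{i,j}$, that is, $x_{i,j}$ is $m_{i,j}$-full. So we must evaluate $N_\cS(B)$, where $\cS$ is the set of zeros of $g_1,\dots,g_t$ in which every $x_{i,j}$ is a nonzero $m_{i,j}$-full integer. Put $\varpi_i=\sum_j1/m_{i,j}-e_i$, with $e_i=0$ for $i>t$. Then $[L]=\sum_i\varpi_i\bD_i$. All $\varpi_i$ are positive, since $\Gamma>0$ above. We verify \eqref{eq:block} for each block.

For $m\ge2$ and squarefree $d$, let $\cW_{m,d}$ be the set of $w\in\NN$ such that
\[
v_p(w)\in\{m,\dots,2m-1\}\ \text{ if }p\mid d,\qquad v_p(w)\in\{0\}\cup\{m+1,\dots,2m-1\}\ \text{ if }p\nmid d.
\]
Reducing valuations modulo $m$ shows that $(w,u)\mapsto wu^m$ is a bijection from $\cW_{m,d}\times\NN$ to the set of positive $m$-full multiples of $d$. For fixed $\theta>1/(m+1)$ we have $m\theta>2/3$, and hence
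\begin{equation}\label{eq:euler}
\sum_{w\in\cW_{m,d}}w^{-\theta}\le\prod_{p\mid d}mp^{-m\theta}\prod_p\big(1+mp^{-(m+1)\theta}\big)\ll d^{-2/3}.
\end{equation}

Let $i>t$, and fix $1/(m+1)<\theta<1/m$. Since $0\le z-\lfloor z\rfloor\le z^{m\theta}$ for all $z>0$, the number of $m$-full multiples of $d$ in $[1,B]$ is
\[
\sum_{w\in\cW_{m,d}}\big\lfloor(B/w)^{1/m}\big\rfloor=B^{1/m}\sum_{w\in\cW_{m,d}}w^{-1/m}+O(d^{-2/3}B^\theta).
\]
Multiplying these estimates for $m=m_{i,1},\dots,m_{i,n_i}$ and using \eqref{eq:euler} gives \eqref{eq:block} with
\[
C_{i,d}=\prod_{j=1}^{n_i}\Big(2\sum_{w\in\cW_{m_{i,j},d}}w^{-1/m_{i,j}}\Big).
\]

Let $i\le t$. For $\boldsymbol\varepsilon\in\{\pm1\}^{n_i}$, write $M^{\boldsymbol\varepsilon}_\bw$ and $A^{\boldsymbol\varepsilon}_\bw$ for the quantities attached to $e=e_i$, $m_j=m_{i,j}$ and $c_j=\varepsilon_j^{e_i}c_{i,j}$. Then $\Gamma=\varpi_i$ and
\[
F_{i,d}(B)=\sum_{\boldsymbol\varepsilon}\ \sum_{\bw\in\prod_j\cW_{m_j,d}}M^{\boldsymbol\varepsilon}_\bw(B).
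\]
By \eqref{eq:euler} and the choice of $\omega$, the sum of $\Theta^{-1+2\omega}$ over these $\bw$ is $O(d^{-2n_i/3})$. Summing \eqref{eq:summable} thus gives \eqref{eq:block} with $C_{i,d}=\sum_{\boldsymbol\varepsilon}\sum_\bw A^{\boldsymbol\varepsilon}_\bw$. This is the series $c_{e,d}$ of \cite[Lemma 6.1]{PS25}, whose coefficients $\gamma_j$ are our $w_j^e$.

Lemma \ref{lem:counting} now applies. The zero scheme of $g_1,\dots,g_t$ in $\A^\cI$ is the product of the spaces $\A^{n_i}$ for $i>t$ and of $t$ hypersurfaces of dimension $n_i-1\ge6$ that are smooth away from the origin. So $b=r$ by Lemma \ref{lem:pic}.
\end{proof}

\begin{thebibliography}{MSSW26}

\bibitem[BBK+24]{BBKOPW}
F.~Balestrieri, J.~Brandes, M.~Kaesberg, J.~Ortmann, M.~Pieropan and R.~Winter,
\emph{Campana points on diagonal hypersurfaces},
in: Women in Numbers Europe IV, Springer, 2024; arXiv:2302.08164.

\bibitem[BB18]{BB}
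V.~Blomer and J.~Br\"udern,
\emph{Counting in hyperbolic spikes: the Diophantine analysis of multihomogeneous diagonal equations},
J. Reine Angew. Math. \textbf{737} (2018), 255--300.

\bibitem[Bon26]{Bon}
N.~Bongiorno,
\emph{The multi-height distribution implies the Batyrev--Manin principle},
arXiv:2603.13938.

\bibitem[BY21]{BY}
T.~Browning and S.~Yamagishi,
\emph{Arithmetic of higher-dimensional orbifolds and a mixed Waring problem},
Math. Z. \textbf{299} (2021), 1071--1101.

\bibitem[CLS11]{CLS}
D.~A.~Cox, J.~B.~Little and H.~K.~Schenck,
\emph{Toric varieties},
Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[Fos73]{Fos}
R.~M.~Fossum,
\emph{The divisor class group of a Krull domain},
Springer, 1973.

\bibitem[Gro68]{SGA2}
A.~Grothendieck,
\emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)},
North-Holland, 1968.

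\bibitem[Mig18]{Mig}
T.~Mignot,
\emph{Points de hauteur born\'ee sur les hypersurfaces lisses des vari\'et\'es toriques. Cas g\'en\'eral},
arXiv:1802.02832.

\bibitem[MSSW26]{MSSW}
V.~Mitankin, L.~Sch\"afer, D.~Schindler and F.~Wilsch,
\emph{On everywhere locally soluble varieties in families over toric bases},
arXiv:2609.01825.

\bibitem[PS24]{PS24}
M.~Pieropan and D.~Schindler,
\emph{Hyperbola method on toric varieties},
J. \'Ec. polytech. Math. \textbf{11} (2024), 107--157.

\bibitem[PS25]{PS25}
M.~Pieropan and D.~Schindler,
\emph{Points of bounded height on certain subvarieties of toric varieties},
Algebra Number Theory \textbf{19} (2025), no.~11, doi:10.2140/ant.2025.19.2281; arXiv:2403.19397.

\bibitem[PSTV21]{PSTVA}
M.~Pieropan, A.~Smeets, S.~Tanimoto and A.~V\'arilly-Alvarado,
\emph{Campana points of bounded height on vector group compactifications},
Proc. Lond. Math. Soc. (3) \textbf{123} (2021), 57--101.

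\bibitem[Sal98]{Sal}
P.~Salberger,
\emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties},
Ast\'erisque \textbf{251} (1998), 91--258.

\bibitem[Sch16]{Sch}
D.~Schindler,
\emph{Manin's conjecture for certain biprojective hypersurfaces},
J. Reine Angew. Math. \textbf{714} (2016), 209--250.

\bibitem[Schn14]{Schn}
R.~Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory},
second edition, Cambridge University Press, 2014.

\bibitem[Vau97]{Vau}
R.~C.~Vaughan,
\emph{The Hardy--Littlewood method},
second edition, Cambridge University Press, 1997.

\bibitem[Woo19]{Woo}
T.~D.~Wooley,
\emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem},
Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 942--1016.

\bibitem[Zha26]{Zhao}
X.~Zhao,
\emph{Campana points on multihomogeneous diagonal hypersurfaces},
arXiv:2612.32807.

\end{thebibliography}

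\end{document}
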